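# Traveling waves for the damped shallow water equations: critical regularity, arbitrary stress, and all speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevenson and Tice used a Nash–Moser theorem to construct small solitary traveling waves of the forced, damped shallow water system, depending continuously on viscosity and surface tension down to zero. They required data in $H^{19+2\lfloor d/2\rfloor}$, a positive speed, and a structural restriction on the applied stress. We prove well-posedness for arbitrary small stress, for all speeds including zero, and for data in $B^{1+d/2}_{2,1}$. The theorem is false in $H^{1+d/2}$ when $d=1$ or $d$ is even. We also construct slowly traveling solitary waves of arbitrarily large amplitude.

## 1. Introduction

Write $\rho=1+\eta$, $K=1-\sigma^2\Delta$ and $\mathbb Sv=\nabla v+\nabla v^t+2(\nabla\cdot v)I$. On $\mathbb R^d$ we study

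$$
\nabla\cdot(\rho(v-\gamma e_1))=0,\qquad
\rho(v-\gamma e_1)\cdot\nabla v+v-\mu^2\nabla\cdot(\rho\,\mathbb Sv)+\rho\nabla K\eta+\mathcal F=0, \tag{1}
$$

$$
\mathcal F=\sum_{i=0}^{\ell}\eta^i(\tau_i\nabla\eta+\varphi_i). \tag{2}
$$

The unknown is $U=(v,\eta)$. The data $F=(\tau_i,\varphi_i)_{i\le\ell}$ are matrix and vector fields. The parameters $\mathbf p=(\gamma,\mu,\sigma)$ describe speed, viscosity and surface tension. The sonic speed is $\gamma=1$.

### Previous results

Stevenson and Tice [1, Theorem 3] proved small-data well-posedness for $\gamma>0$ and $\mu,\sigma\ge0$, with continuous dependence on $(\mathbf p,F)$. Their data are small in $H^{19+2\lfloor d/2\rfloor}$, and the stress must have the form
$$\tau_i=(\operatorname{Tr}\tilde\tau_i)I+(\mu+\sigma)\tilde\tau_i .$$
For $0<\gamma<1$ they allow general $\tau_i$, small in $H^{17+2\lfloor d/2\rfloor}$ [1, Theorem 4]. They reach low regularity only in the elliptic cases, namely $\mu,\sigma>0$, or $d=1$ with $\gamma\neq1$.

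They leave two questions open: whether the restriction on the stress reflects a real obstruction, and what happens at $\gamma=0$. In [2] they treat $\gamma=0$ for $d=2$ and fixed $\mu,\sigma>0$, including bathymetry and large stationary waves. Positivity of $\mu$ and $\sigma$ is essential there.

Large *periodic* traveling waves are known for Darcy flow [3, 5] and for Navier–Stokes flow with surface tension [4]. I know of no result on solitary solutions of (1) with $\gamma>0$ and prescribed large forcing.

### New results

Fix $\Gamma,R>0$ and let $\mathcal P=[0,\Gamma]\times[0,R]^2$. Put $\nu=1$ if $\Gamma<1$, and $\nu=0$ otherwise. If $d=2$, fix any $\alpha\in[0,1)$. If $d\ne2$, put $\alpha=0$. With $s_c=1+d/2$, define
$$
Z=Z^{s_c}=B^{s_c}_{2,1}\cap\dot H^{-\alpha},\qquad Z^s=H^s\cap\dot H^{-\alpha}\ \ (s>s_c),\qquad Z^-=B^{d/2}_{2,1}\cap\dot H^{-\alpha}.
$$
Then $Z^s\subset Z$. For $\alpha=0$ the intersection imposes no extra condition. Let
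$$
m_\gamma(\xi)=|\xi|+\gamma\frac{|\xi_1|}{|\xi|},\qquad \Lambda(\gamma)=1+\big\||\xi|^\alpha m_\gamma^{-1}\big\|_{L^2(|\xi|\le2)}.
$$
Polar coordinates show that:

- $\Lambda$ is bounded on $[0,\Gamma]$ if $d\ge3$, or if $d=2$ and $\alpha>0$;
- $\Lambda^2\lesssim\log(2+1/\gamma)$ if $d=2$ and $\alpha=0$;
- $\Lambda^2\lesssim1+1/\gamma$ if $d=1$.

The function $\Lambda$ is continuous where it is finite. It is infinite exactly when $\gamma=\alpha=0$ and $d\le2$. With $D=-i\nabla$, we measure solutions through
$$
W_{\mathbf p}U=\Big((1+\mu|D|)^2v,\ \ \big(1+(\mu+\sigma+\nu)|D|\big)\,K\,\frac{m_\gamma(D)}{1+|D|}\,\eta\Big). \tag{3}
$$
Whenever $W_{\mathbf p}U$ is used, $\hat U$ is required to be locally integrable.

**Theorem 1 (well-posedness).** There are constants $\varepsilon_*,C>0$ and, for each real $s\ge s_c$, constants $C_s$ and $0<\varepsilon_s\le\varepsilon_{s_c}$, depending only on $d,\ell,\alpha,\Gamma,R$ and the indicated $s$, with the following properties. Let
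$$\mathcal U_s=\{(\mathbf p,F)\in\mathcal P\times Z^s:\ \Lambda(\gamma)<\infty,\ \ \Lambda(\gamma)\|F\|_Z<\varepsilon_s\}.$$

**(a)** For $(\mathbf p,F)\in\mathcal U_{s_c}$, problem (1)–(2) has exactly one solution with $\Lambda(\gamma)\|W_{\mathbf p}U\|_Z\le\varepsilon_*$. It is classical and tends to zero at infinity.

**(b)** On $\mathcal U_s$ we have $\|W_{\mathbf p}U\|_{Z^s}\le C_s\|F\|_{Z^s}$. The map $(\mathbf p,F)\mapsto W_{\mathbf p}U$ is continuous from $\mathcal U_s$ to $Z^s$.

**(c)** For fixed $\mathbf p$, we have $\|W_{\mathbf p}(U-U')\|_{Z^-}\le C\|F-F'\|_{Z^-}$. If $s>s_c+2$, $(\mathbf p,F)\in\mathcal U_s$, and $U^0$ is the solution for $\mathbf p_0=(\gamma,0,0)$ and the same data, then
$$\|W_{\mathbf p_0}(U-U^0)\|_{Z^-}\le C_s(\mu^2+\sigma^2)\|F\|_{Z^s}.$$

For $\alpha=0$ and $\gamma>0$, the norm $\|W_{\mathbf p}U\|_{H^s}$ is equivalent to the solution norm of [1, Theorem 3] when $\nu=0$, and to that of [1, Theorem 4] when $\nu=1$. So Theorem 1 contains both results. It also removes the restriction on the stress, and for $d\ge2$ it covers the joint limit $(\gamma,\mu,\sigma)\to0$. In the plane, the required regularity drops from $H^{21}$ to $B^2_{2,1}$.

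**Theorem 2 (sharpness).** Let $\mu=\sigma=0$.

**(a)** Let $d=1$ and $\gamma=1$. There are Schwartz functions $\varphi$, arbitrarily small in $H^{3/2}$, for which (1) with $\mathcal F=\varphi$ has no continuous weak solution with $\rho>0$ that tends to zero at infinity.

**(b)** Let $d$ be even and $\gamma=0$. There are $\tau,\varphi$ for which (1) with $\mathcal F=\tau\nabla\eta+\varphi$ has two distinct solutions $(v_\pm,\eta_\pm)$. All of $\tau,\varphi,v_\pm,\eta_\pm,\nabla\eta_\pm$ can be taken smooth, supported in $\{|x|\le2\}$, and arbitrarily small in $H^{s_c}$.

**(c)** Let $d=1$ and $\gamma=1$. There are forces $\mathcal F=\varphi^{(n)}\to0$ in $C_c^\infty$ whose small solutions are not $C^\infty$. Thus $\varepsilon_s$ must depend on $s$.

**(d)** Let $d\le2$ and $\gamma=0$. There are arbitrarily small $\nabla P\in H^\infty$ for which (1) with $\mathcal F=\rho\nabla P$ has no solution with $\rho>0$, $U\in L^\infty$ and $v,\nabla U\in L^2$. Thus the hypothesis $\Lambda<\infty$ is needed.

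Parts (a) and (b) show that the regularity in Theorem 1, as a statement about all parameters, is optimal in the physical dimensions $d=1,2$. I do not claim optimality for odd $d\ge3$, or at each fixed $\mathbf p$.

**Theorem 3 (large solitary waves).** Let $d\ge1$, $\alpha=0$ and $\Gamma=1/2$. Let $P\in H^\infty(\mathbb R^d)$ satisfy $\sup P<1$. There are $\gamma_0,C>0$, depending on $P$ and $R$, such that for all $0<\gamma\le\gamma_0$ and $\mu,\sigma\in[0,R]$, system (1) with $\mathcal F=\rho\nabla P$ has a classical solution with $\inf\rho>0$ and
$$\|W_{\mathbf p}(v,\eta+K^{-1}P)\|_Z\le C\gamma,\qquad \|\eta+K^{-1}P\|_{L^\infty}\le C\gamma^{1/2}.$$

The pressure $P$ need not be small, so these waves can have arbitrarily large amplitude.

### Method and credit

The main new ingredient is an explicit symmetrizer for a general stress, uniform in $\sigma$ (Section 3). It gives estimates without loss of derivatives for the frozen-coefficient problem, so Nash–Moser iteration is not needed.

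I use several classical ideas: the symmetrizers of Friedrichs and Lax, Kato's contraction in a weaker norm, Bony's decomposition [8], and Tao's frequency envelopes. The weight $m_\gamma$ comes from Leoni and Tice [6]. Extra low-frequency hypotheses at $\gamma=0$ appear in [2, 7]. The subsonic gain of a derivative, and the solution of the linear problem by approximation from $\mu,\sigma>0$, follow [1]. The idea of perturbing a large hydrostatic state is due to Brownfield and Nguyen [3].

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Throughout, $\Lambda=\Lambda(\gamma)<\infty$, and implicit constants are uniform in $\mathbf p\in\mathcal P$.

### Reformulation

Let $\mathcal Lv=\Delta v+3\nabla\nabla\cdot v$. For a triple $c=(a,r,T)$ consisting of a real vector field, scalar field and matrix field, set
$$
\begin{aligned}
L_0U&=(\nabla\cdot v-\gamma\partial_1\eta,\ \ -\gamma\partial_1v+v-\mu^2\mathcal Lv+\nabla K\eta),\\
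B_cU&=(a\cdot\nabla\eta+r\nabla\cdot v,\ \ a\cdot\nabla v+T\nabla\eta).
\end{aligned}
$$
After the momentum equation is divided by $\rho$, problem (1)–(2) becomes
$$\Phi(U):=L_0U+B_{c(U)}U-(0,g(U))=0,$$
where
$$
c(U)=\Big(v,\ \eta,\ \rho^{-1}\sum_i\eta^i\tau_i\Big),\qquad g(U)=\rho^{-1}\Big(\eta v+\mu^2(\mathbb Sv)\nabla\eta-\sum_i\eta^i\varphi_i\Big).
$$
Let $\Pi=\mathbf 1_{\{|\xi|\ge1\}}(D)$ and
$$L_c=L_0+\Pi B_c,\qquad G(U)=(0,g(U))-(I-\Pi)B_{c(U)}U .$$
Then $\Phi(U)=L_{c(U)}U-G(U)$. The first component of $B_{c(U)}U$ is the divergence $\nabla\cdot(\eta v)$.

### Norms

Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. Then $\Delta_j\Pi=\Delta_j$ for $j\ge1$.

A *weight of order $s$* is a positive sequence $w=(w_j)_{j\ge0}$ with $\sqrt2\le w_{j+1}/w_j\le2^{s+1}$, together with an exponent $q\in\{1,2\}$. Constants depend on a weight only through its order. For any positive sequence $w$ put
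$$|f|_w=\big\|(w_j\|\Delta_jf\|)_{j\ge0}\big\|_{\ell^q},\qquad [f]_w=\big\|(w_j\|\Delta_jf\|)_{j\ge1}\big\|_{\ell^q}.$$
Let $\lambda_j=2^j$ and $M_j=1+\mu2^j$. For a weight with $w_0=1$ define
$$
\begin{gathered}
\|f\|_w=\|\Delta_0f\|_{\dot H^{-\alpha}}+[f]_w,\qquad \|U\|_{\mathcal X_w}=\|W_{\mathbf p}U\|_w,\\
\|(h,f)\|_{\mathcal Y_w}=\|\Delta_0h\|_{\dot H^{-1-\alpha}}+[h]_{Mw}+\|f\|_w,\qquad \{c\}_w=[a]_{Mw}+[r]_{Mw}+[T]_w .
\end{gathered}
$$
We norm $Z$, $Z^-$ and $Z^s$ by the corresponding $\|\cdot\|_w$. With $q=1$, we write $\mathcal X,\mathcal Y$ when $w=\lambda^{s_c}$, and $\mathcal X^-,\mathcal Y^-$ when $w=\lambda^{d/2}$. Also with $q=1$, put $\|c\|_{\mathcal C}=\|c\|_{W^{1,\infty}}+\{c\}_{\lambda^{s_c}}$. The spaces $\mathcal X_w$ are complete because $\Lambda<\infty$.

Let $E=B^{d/2}_{2,1}$, an algebra contained in $L^2\cap L^\infty$. Directly from (3),
$$
|v|_{M^2w}+[U]_{Mw}+|\nabla U|_{Mw/\lambda}+\mu|\nabla U|_w+\|\nabla U\|_{H^{-1/2}}\lesssim\|U\|_{\mathcal X_w},\qquad \|\nabla U\|_E\lesssim\|U\|_{\mathcal X}. \tag{4}
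$$
With the convention $2/0=\infty$, we also have
$$\|\hat\eta\|_{L^1}+\|\eta\|_\infty+\|\eta\|_{L^{2/\alpha}}\lesssim\Lambda\|U\|_{\mathcal X^-}, \tag{5}$$
$$\|z_1z_2\|_{\dot H^{-\alpha}}\lesssim\|z_1\|_{L^{2/\alpha}}\|z_2\|. \tag{6}$$
The bound on $\hat\eta$ is Cauchy–Schwarz. For $\alpha>0$ the remaining bounds use Hölder's inequality and the planar embeddings $\dot H^{1-\alpha}\subset L^{2/\alpha}$ and $L^{2/(1+\alpha)}\subset\dot H^{-\alpha}$.

For $m$ in a bounded subset of $C_c^\infty$, Young's inequality applied to the kernel gives
$$\|[m(2^{-j}D),a]\|_{L^2\to L^2}\lesssim2^{-j}\|\nabla a\|_\infty. \tag{7}$$

**Lemma 4.** Let $w$ be a weight and $k\in\{0,1\}$. Then
$$|ag|_w\lesssim\|a\|_\infty|g|_w+\|g\|_\infty[a]_w, \tag{8}$$
$$\big\|(w_j\|[\Delta_j,a]g\|)_{j\ge1}\big\|_{\ell^q}\lesssim\|\nabla a\|_\infty|g|_{w/\lambda}+\|g\|_{B^{d/2-k}_{2,1}}[a]_{\lambda^kw}. \tag{9}$$
If $\|\eta\|_\infty$ is small, depending on the order of $w$, then for $0\le i\le\ell$,
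$$|\rho^{-1}\eta^ig|_w\lesssim|g|_w+\|g\|_\infty[\eta]_w. \tag{10}$$

*Proof.* Write $ag=\sum_n(S_{n+3}a)\Delta_ng+\sum_{n\ge4}(\Delta_na)S_{n-4}g$. The operator $\Delta_j$ annihilates the terms with $n<j-5$. For the other terms, $w_j\lesssim2^{(j-n)/2}w_n$. Young's inequality for sequences gives (8).

For (9), split $g=S_{j-4}g+\sum_{n\ge j-3}\Delta_ng$ and consider three cases.

- We have $[\Delta_j,a]S_{j-4}g=\sum_{|n-j|\le2}\Delta_j(\Delta_na\,S_{j-4}g)$, which vanishes if $j<4$. Bernstein's inequality gives $\|S_{j-4}g\|_\infty\lesssim2^{kj}\|g\|_{B^{d/2-k}_{2,1}}$.
- For $|n-j|\le3$, (7) gives $\|[\Delta_j,a]\Delta_ng\|\lesssim2^{-n}\|\nabla a\|_\infty\|\Delta_ng\|$.
- For $n\ge j+4$ the same bound holds, since $[\Delta_j,a]\Delta_ng=\Delta_j((a-S_{n-3}a)\Delta_ng)$.

Summing as before gives (9).

Finally, let $C\ge1$ be the constant in (8) and put $\kappa=C\|\eta\|_\infty$. By induction,
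$$|\eta^ng|_w\le\kappa^n|g|_w+Cn\kappa^{n-1}\|g\|_\infty[\eta]_w .$$
If $\kappa\le1/2$, summing the geometric series for $\rho^{-1}$ gives (10). ∎

## 3. The estimate at one frequency

In this section $\lambda=2^j$ and $M=M_j$ for a fixed $j\ge1$.

**Lemma 5.** Let $\|c\|_{W^{1,\infty}}\le\epsilon$, with $\epsilon$ sufficiently small. Let $(u,\zeta)\in L^2$ be real, with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$. Put $(h,f)=(L_0+B_c)(u,\zeta)$. Then
$$M^2\|u\|+\big(M+(\sigma+\nu)\lambda\big)\|K\zeta\|\lesssim M\|h\|+\|f\|.$$

*Proof.* Put $p=K\zeta$ and $X=a-\gamma e_1$. The equations are
$$X\cdot\nabla\zeta+(1+r)\nabla\cdot u=h, \tag{11}$$
$$X\cdot\nabla u+u-\mu^2\mathcal Lu+\nabla p+T\nabla\zeta=f. \tag{12}$$

*Step 1: the pressure.* We have $\|\nabla\zeta\|\le\|\nabla p\|$ and $M\lesssim\lambda$. So (12) gives
$$\|p\|\lesssim M\|u\|+M^{-1}\|f\|. \tag{13}$$

*Step 2: the symmetrizer.* Let $\operatorname{Op}$ be the standard quantization, so that $\operatorname{Op}(\kappa(x)m(\xi))=\kappa\,m(D)$. Put
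$$\theta=\xi/|\xi|,\qquad J=(1+\sigma^2|\xi|^2)^{-1},\qquad b=J\,T(x)\theta .$$
With $V=(p,u)$, equations (11)–(12) read
$$
i\operatorname{Op}(A)V+(0,u-\mu^2\mathcal Lu)=(h,f),\qquad
A=\begin{pmatrix}(X\cdot\xi)J&(1+r)\xi^t\\ |\xi|(\theta+b)&(X\cdot\xi)I\end{pmatrix}.
$$
Define the symmetric matrices
$$
Q=(1+\theta\cdot b)I-b\otimes\theta-\theta\otimes b,\qquad
\Sigma=\begin{pmatrix}1-|b|^2&0\\0&(1+r)Q\end{pmatrix}.
$$
Since $|\theta|=1$,
$$Q(\theta+b)=(1+\theta\cdot b)(\theta+b)-(1+\theta\cdot b)b-(\theta\cdot b+|b|^2)\theta=(1-|b|^2)\theta .$$
The off-diagonal blocks of $\Sigma A$ are therefore $(1+r)(1-|b|^2)\xi$ and its transpose. Hence $\Sigma A$ is symmetric.

Each entry of $A/\lambda$ and of $\Sigma$ is a finite sum of terms $\kappa(x)m(\xi/\lambda)$. Here $\kappa$ is a real polynomial in $\gamma$ and the entries of $c$. The function $m$ is real and bounded in $C^\infty(\{1/4\le|\xi|\le4\})$, uniformly in $\lambda$ and $\sigma$. Indeed, $(1+t^2|\xi|^2)^{-1}$ is so bounded uniformly in $t\ge0$.

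We may cut each $m$ off to this annulus without changing its action on $V$. For two such terms and components $V_1,V_2$ of $V$, (7) gives
$$
\big\langle\kappa_1m_1(\tfrac D\lambda)V_1,\ \kappa_2m_2(\tfrac D\lambda)V_2\big\rangle
=\big\langle\kappa_1\kappa_2\,(m_1m_2)(\tfrac D\lambda)V_1,\ V_2\big\rangle+O(\epsilon\lambda^{-1}\|V\|^2). \tag{14}
$$
Up to errors $O(\epsilon\|V\|^2)$, the number $\langle\operatorname{Op}(A)V,\operatorname{Op}(\Sigma)V\rangle$ thus equals $\langle\operatorname{Op}(\Sigma A)V,V\rangle$, and its complex conjugate equals $\langle\operatorname{Op}(A^t\Sigma)V,V\rangle$. These two expressions coincide. Hence
$$\big|\operatorname{Re}\langle i\operatorname{Op}(A)V,\operatorname{Op}(\Sigma)V\rangle\big|\lesssim\epsilon\|V\|^2 .$$
We also have
$$\|\operatorname{Op}((1+r)Q)u-u\|\lesssim\epsilon\|u\|,\qquad \|u-\mu^2\mathcal Lu\|\lesssim M^2\|u\|,\qquad \langle u-\mu^2\mathcal Lu,u\rangle\gtrsim M^2\|u\|^2 .$$
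Testing the system with $\operatorname{Op}(\Sigma)V$ now gives, for small $\epsilon$,
$$M^2\|u\|^2\lesssim\|h\|\|p\|+\|f\|\|u\|+\epsilon\|p\|^2 .$$
Insert (13), absorb the small terms, and use Young's inequality. The result is
$$M^2\|u\|+M\|p\|\lesssim M\|h\|+\|f\|. \tag{15}$$

*Step 3: the extra derivative.* Two integrations by parts give
$$\int(X\cdot\nabla u)\cdot\nabla p=\int(\nabla\cdot u)\,X\cdot\nabla p+\int\big(u\cdot\nabla a-(\nabla\cdot a)u\big)\cdot\nabla p. \tag{16}$$
By (11), $(1-\epsilon)\|\nabla\cdot u\|\le\|h\|+(\gamma+\epsilon)\|\nabla\zeta\|$. Test (12) with $\nabla p$ and use (15) and (16) to get
$$\|\nabla p\|\le(\gamma^2+C\epsilon)\|\nabla\zeta\|+C(M\|h\|+\|f\|).$$
Multiplying by $\sigma$ and using $\sigma\|\nabla\zeta\|\le\|p\|$ gives the required bound on $\sigma\lambda\|p\|$. If $\nu=1$, we take $\epsilon$ so small that $\Gamma^2+C\epsilon<1$. The first term on the right is then absorbed, which bounds $\lambda\|p\|$. ∎

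## 4. The linear problem

We first record three bounds on $B_c$. Lipschitz functions are multipliers of $H^{-1/2}$, so (4) gives
$$\|B_cU\|_{H^{-1/2}}\lesssim\|c\|_{W^{1,\infty}}\|U\|_{\mathcal X_w}. \tag{17}$$
If $(h_j,f_j)=[\Delta_j,B_c]U$, then (9), applied with the weights $Mw$ and $w$, gives for $k\in\{0,1\}$
$$
\big\|\big(w_j(M_j\|h_j\|+\|f_j\|)\big)_{j\ge1}\big\|_{\ell^q}\lesssim\|c\|_{W^{1,\infty}}\|U\|_{\mathcal X_w}+\|\nabla U\|_{B^{d/2-k}_{2,1}}\{c\}_{\lambda^kw}. \tag{18}
$$
Finally, (8) with $q=1$ gives
$$\|\Pi B_cU\|_{\mathcal Y^-}\lesssim\big(\|c\|_\infty+\{c\}_{\lambda^{d/2}}\big)\|U\|_{\mathcal X}. \tag{19}$$

**Proposition 6.**

(i) Let $w$ be a weight with $w_0=1$. If $\|c\|_{W^{1,\infty}}$ is small, depending on the order of $w$, then for $U\in\mathcal X_w\cap\mathcal X$ and $k\in\{0,1\}$,
$$\|U\|_{\mathcal X_w}\lesssim\|L_cU\|_{\mathcal Y_w}+\|\nabla U\|_{B^{d/2-k}_{2,1}}\{c\}_{\lambda^kw}. \tag{20}$$

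(ii) If $\|c\|_{\mathcal C}$ is small, then for $U\in\mathcal X$,
$$\|U\|_{\mathcal X}\lesssim\|L_cU\|_{\mathcal Y},\qquad\|U\|_{\mathcal X^-}\lesssim\|L_cU\|_{\mathcal Y^-}. \tag{21}$$
Moreover, every $Y\in\mathcal Y$ equals $L_cU$ for a unique $U\in\mathcal X$.

*Proof.* First consider $L_0U=(h,f)$ at a frequency $\xi\ne0$. Multiply the first equation by $K(\xi)\bar{\hat\eta}$ and the second by $\bar{\hat v}$. Adding and taking real parts gives
$$|\hat v|^2\le|\hat f||\hat v|+K(\xi)|\hat h||\hat\eta| .$$
Together with the second equation, this shows that the symbol of $L_0$ is invertible.

For $|\xi|\le2$, the second equation gives $|\xi||\hat\eta|\lesssim|\hat f|+|\hat v|$. The first gives $\gamma|\xi_1||\hat\eta|\le|\hat h|+|\xi||\hat v|$. Therefore
$$|\hat v|+m_\gamma|\hat\eta|\lesssim|\hat f|+|\hat h|/|\xi|\qquad(0<|\xi|\le2). \tag{22}$$

(i) For $j\ge1$ we have $(L_0+B_c)\Delta_jU=\Delta_jL_cU-[\Delta_j,B_c]U$. Apply Lemma 5, whose left side is comparable to $\|\Delta_jW_{\mathbf p}U\|$, and sum using (18).

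For $j=0$ we have $L_0\Delta_0U=\Delta_0L_cU-\Delta_0\Pi B_cU$. The last term has spectrum in $\{1\le|\xi|\le2\}$, so (22) and (17) apply. Absorbing $\|c\|_{W^{1,\infty}}\|U\|_{\mathcal X_w}$ gives (20).

(ii) Use (20) with $(w,k)=(\lambda^{s_c},0)$ and with $(w,k)=(\lambda^{d/2},1)$. In both cases the last term is $O(\|c\|_{\mathcal C}\|U\|_{\mathcal X_w})$ and can be absorbed. This proves (21) and uniqueness.

For existence, suppose first that $\mu,\sigma>0$. By (8), $t\mapsto L_{tc}$ is a norm-continuous family of bounded operators $\mathcal X\to\mathcal Y$ for $t\in[0,1]$. By (21) it is uniformly bounded below. The operator $L_0$ is onto: invert its symbol and use (22) and Lemma 5. By the method of continuity, $L_c$ is onto.

In general, let $\mathbf p_n=(\gamma,\mu+2^{-n},\sigma+2^{-n})$, and use the preceding estimates with $R+1$ in place of $R$. We have $\Delta_jS_n=0$ for $j\ge n+2$, and $M_j(\mathbf p_n)\le3M_j(\mathbf p)$ for $j\le n+1$. So the norms of $S_nc$ and $S_nY$ at $\mathbf p_n$ are bounded by fixed multiples of the norms of $c$ and $Y$ at $\mathbf p$.

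Solve $L_{S_nc}U_n=S_nY$ at $\mathbf p_n$. The symbol of $W_{\mathbf p}$ increases with $\mu$ and $\sigma$, so $W_{\mathbf p}U_n$ is bounded in $Z$. A subsequence converges weakly in $L^2\cap\dot H^{-\alpha}$ to some $W_{\mathbf p}U$, and $U\in\mathcal X$ by Fatou's lemma. Since $\nabla U_n\rightharpoonup\nabla U$ in $L^2$ and $S_nc\to c$ uniformly, we obtain $L_cU=Y$. ∎

## 5. Nonlinear estimates

**Lemma 7.** Let $w\ge\lambda^{s_c}$ be a weight with $w_0=1$. Suppose that $\Lambda\|U\|_{\mathcal X}$, $\Lambda\|U'\|_{\mathcal X}$ and $\Lambda\|F\|_Z$ are at most $\epsilon$, where $\epsilon$ is small depending on the order of $w$. Put $\delta=\|U-U'\|_{\mathcal X^-}$. Then
$$
\|c(U)\|_{\mathcal C}\lesssim\epsilon,\qquad\{c(U)\}_w\lesssim\|U\|_{\mathcal X_w}+\|F\|_w,\qquad\|G(U)\|_{\mathcal Y_w}\lesssim\|F\|_w+\epsilon\|U\|_{\mathcal X_w}, \tag{23}
$$
and, for every $V\in\mathcal X$,
$$
\|G(U)-G(U')\|_{\mathcal Y^-}\lesssim\epsilon\delta,\qquad\|\Pi B_{c(U)-c(U')}V\|_{\mathcal Y^-}\lesssim\Lambda\|V\|_{\mathcal X}\,\delta. \tag{24}
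$$

*Proof.* Write $T,T'$ for the matrix components of $c(U),c(U')$, and $g,g'$ for $g(U),g(U')$. By (4) and (5), $U$, $\nabla U$ and $F$ are $O(\epsilon)$ in $L^\infty$. Write the viscous term in $g$ as $(\mu\mathbb Sv)(\mu\nabla\eta)$. Then (4), (8) and (10) give
$$|T|_w+|g|_w\lesssim\|F\|_w+\epsilon\|U\|_{\mathcal X_w}.$$
The case $w=\lambda^{s_c}$, $q=1$ also bounds $\|T\|_{W^{1,\infty}}$. This proves (23), except for the block $\Delta_0G$.

By (8) and (5), multiplication by $\eta$ has norm $\lesssim\Lambda\|U\|_{\mathcal X^-}$ on $E$. By the Neumann series, multiplication by $\rho^{-1}\eta^i$ is bounded on $E$. It changes by $O(\Lambda\delta)$ in operator norm when $U$ is replaced by $U'$.

The functions $v$, $\mu\nabla U$ and $F$ have $E$-norm $O(\epsilon/\Lambda)$. The differences $v-v'$ and $\mu\nabla(U-U')$ have $E$-norm $O(\delta)$. Since $E$ is an algebra,
$$\|T-T'\|_E+\|g-g'\|_E\lesssim\epsilon\delta .$$
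With (19), this proves (24), again except for $\Delta_0G$.

For $\Delta_0G$ it suffices to estimate three expressions, and their differences, in $\dot H^{-\alpha}$:
$$\eta v,\qquad g+\varphi_0,\qquad (I-\Pi)(v\cdot\nabla v+T\nabla\eta).$$
Apart from the projection, each is a sum of terms $\Theta(\eta)z_1z_2$. Here $\Theta$ is smooth, $z_1$ is an entry of $\eta$, $v$, $\mu\nabla v$ or $T$, and $z_2$ is an entry of $v$, $\mu\nabla\eta$, $\varphi_i$ or $\nabla U$. The last choice of $z_2$ occurs only in the third expression. We have
$$\|z_1\|_{L^{2/\alpha}}\lesssim\epsilon,\qquad\|z_2\|\lesssim\min\{\epsilon/\Lambda,\ \|U\|_{\mathcal X_w}+\|F\|_w\}.$$
So (6) completes the proof of (23).

Replacing $U$ by $U'$ changes $\Theta$ by $O(\Lambda\delta)$ in $L^\infty$, and $z_1$ by $O(\Lambda\delta)$ in $L^{2/\alpha}$. It changes $z_2$ by $O(\delta)$ in $L^2$, except when $d=1$ and $z_2$ is an entry of $\nabla U$. Outside that case, (6) gives the bound $O(\epsilon\delta)$.

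In the exceptional case $\alpha=0$, and the term in question is the second component of $(I-\Pi)B_{c(U)}(U-U')$. It is $O(\epsilon\delta)$ in $L^2$ by (17). ∎

## 6. Proof of Theorem 1

**Uniqueness.** We have the identity
$$\Phi(U)-\Phi(U')=L_{c(U)}(U-U')+\Pi B_{c(U)-c(U')}U'-\big(G(U)-G(U')\big).$$
By the definition of the norms, $L_0:\mathcal X\to\mathcal Y^-$ is bounded. Combining this with (19), (21) and (24), we find $\varepsilon_*>0$ such that
$$\|U-U'\|_{\mathcal X^-}\lesssim\|\Phi(U)-\Phi(U')\|_{\mathcal Y^-}\lesssim\|U-U'\|_{\mathcal X} \tag{25}$$
whenever $\Lambda\|U\|_{\mathcal X}$, $\Lambda\|U'\|_{\mathcal X}$ and $\Lambda\|F\|_Z$ are at most $\varepsilon_*$. This gives uniqueness.

**Existence.** Let $\mathcal B=\{U:\|U\|_{\mathcal X}\le C_0\|F\|_Z\}$. By Fatou's lemma, $\mathcal B$ is complete in the metric of $\mathcal X^-$. For $\Lambda\|F\|_Z$ small, Proposition 6 defines $\Psi(U)=L_{c(U)}^{-1}G(U)$ on $\mathcal B$. By (21) and (23), $\Psi$ maps $\mathcal B$ into itself if we choose $C_0$ large and then $\varepsilon_{s_c}$ small. Moreover,
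$$L_{c(U)}\big(\Psi(U)-\Psi(U')\big)=G(U)-G(U')-\Pi B_{c(U)-c(U')}\Psi(U').$$
By (21) and (24), $\Psi$ is a contraction in $\mathcal X^-$ once $\varepsilon_{s_c}$ is small enough. We also require $C_0\varepsilon_{s_c}\le\varepsilon_*/2$.

The fixed point solves $\Phi(U)=0$. It is $C^1$, with $v\in C^3$ if $\mu>0$ and $\eta\in C^4$ if $\sigma>0$. It tends to zero at infinity because $\hat U\in L^1$. This proves (a).

**Regularity.** Let $s\ge s_c$, and let $w\ge\lambda^{s_c}$ be a weight of order $s$ with $w_0=1$. The truncations $w^n=\min(w,n\lambda^{s_c})$, $n\ge1$, have the same properties, and $U\in\mathcal X_{w^n}$. If $\Lambda\|F\|_Z<\varepsilon_s$, then (20) with $k=0$ and (23) give
$$\|U\|_{\mathcal X_{w^n}}\lesssim_s\|F\|_{w^n}+\varepsilon_s\|U\|_{\mathcal X_{w^n}}.$$
Choose $\varepsilon_s$ small, absorb the last term, and let $n\to\infty$. We obtain
$$\|U\|_{\mathcal X_w}\le C_s\|F\|_w. \tag{26}$$
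The choice $w=\lambda^s$ gives the bound in (b).

**Proof of (c).** For a fixed small $U$, changing $F$ changes $\Phi(U)$ by
$$\Big(0,\ \rho^{-1}\sum_i\eta^i(\tilde\tau_i\nabla\eta+\tilde\varphi_i)\Big),\qquad(\tilde\tau_i,\tilde\varphi_i)_i=F-F' .$$
By the algebra property of $E$ and (6), exactly as in Lemma 7,
$$\|\Phi_{\mathbf p,F}(U)-\Phi_{\mathbf p,F'}(U)\|_{\mathcal Y^-}\lesssim\|F-F'\|_{Z^-}. \tag{27}$$
With (25), this gives the Lipschitz bound.

If $U$ is the solution at $\mathbf p$, then
$$\Phi_{\mathbf p_0,F}(U)=\big(0,\ \mu^2(\mathcal Lv+\rho^{-1}(\mathbb Sv)\nabla\eta)+\sigma^2\nabla\Delta\eta\big).$$
For $s>s_c+2$, (26) and (6) bound its $\mathcal Y^-$ norm by $C_s(\mu^2+\sigma^2)\|F\|_{Z^s}$. Now apply (25) at $\mathbf p_0$.

**Continuity.** Let $(\mathbf p_n,F_n)\to(\mathbf p,F)$ in $\mathcal U_s$, with solutions $U_n$ and $U$. Put $V=\mathbf 1_{\{1/k\le|\xi|\le k\}}(D)U$ for a fixed $k$. Then $W_{\mathbf p_n}V\to W_{\mathbf p}V$ in $Z$. So, for large $n$, (25) applies to $U_n$ and $V$ at $\mathbf p_n$.

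The map $\Phi$ is affine in $(\gamma,\mu^2,\sigma^2,F)$, and $V\in H^\infty$ has spectrum away from the origin. Using also (27), we get
$$
\|W_{\mathbf p_n}(U_n-V)\|_{Z^-}\lesssim\|\Phi_{\mathbf p_n,F_n}(V)\|_{\mathcal Y^-(\mathbf p_n)}\longrightarrow\|\Phi_{\mathbf p,F}(V)\|_{\mathcal Y^-(\mathbf p)}\lesssim\|W_{\mathbf p}(V-U)\|_Z .
$$
The right side tends to zero as $k\to\infty$. Hence $W_{\mathbf p_n}U_n\to W_{\mathbf p}U$ in $Z^-$.

It remains to control high frequencies uniformly in $n$. Since $F_n\to F$ in $Z^s$, there are $1\le j_1<j_2<\cdots$ such that the blocks $j\ge j_m$ contribute at most $4^{-m}$ to every $\|F_n\|_{Z^s}$. Let $\omega_j=1$ for $j<j_1$, and $\omega_j=2^m$ for $j_m\le j<j_{m+1}$.

Then $w=\omega\lambda^s$ is a weight of order $s$, and $\sup_n\|F_n\|_w<\infty$. By (26), the blocks $j\ge j_m$ contribute $O(2^{-m})$ to $\|W_{\mathbf p_n}U_n\|_{Z^s}$, uniformly in $n$. Together with convergence in $Z^-$, this gives convergence in $Z^s$. ∎

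## 7. Proof of Theorem 2

Let $d=1$ and $\gamma=1$. For a decaying solution, the continuity equation gives $v=\eta/\rho$. The momentum equation, in conservation form, becomes
$$y'+v+\varphi=0,\qquad y=\tfrac12(\rho^2-1)-v=\eta^2\Big(\frac12+\frac1\rho\Big)\ge0. \tag{28}$$

**(a)** Take
$$\varphi(x)=\frac xn\sum_{k=1}^ne^{-4^kx^2}.$$
This function is odd, vanishes only at $0$, and has $\varphi'(0)=1$. Its Fourier transform satisfies
$$|\hat\varphi(\xi)|=\frac{C|\xi|}n\sum_{k=1}^n8^{-k}e^{-\xi^2/4^{k+1}}\lesssim\frac1n(1+|\xi|)^{-2}(1+2^{-n}|\xi|)^{-1}.$$
Hence $\|\varphi\|_{H^{3/2}}\lesssim n^{-1/2}$.

Suppose a continuous solution exists. By (28), $y\in C^1$. At a zero of $\eta$ the function $y$ has a minimum, so $y'=v=0$ and hence $\varphi=0$. Thus $\eta$ can vanish only at $0$.

If $\eta(0)\neq0$, then $v$ has a strict constant sign. This contradicts $\int_{-L}^Lv=y(-L)-y(L)\to0$. So $\eta(0)=0$.

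Near $0$ we then have $v^2\le y$. For small $x>0$, (28) gives $y'\le\sqrt y$, and so $\sqrt y\le x/2$. Then $y'\le x/2-\varphi(x)<0$ for small $x>0$. This contradicts $y(0)=0$ and $y\ge0$.

**(b)** Since $d$ is even, there is a skew-symmetric matrix $\mathbb J$ with $\mathbb J^2=-I$. Let $\tau=t\chi(x)\mathbb J$ with $t>0$. For a smooth radial function $a$ supported in the unit ball, put
$$v=a\,\mathbb Jx,\qquad\eta=-\int_{|x|}^\infty a(r)^2\,r\,dr .$$
Then $\nabla\cdot(\rho v)=0$ and $v\cdot\nabla v=-a^2x=-\nabla\eta$. So $(v,\eta)$ solves (1) with
$$\varphi=-(a+ta^2)\,\mathbb Jx .$$

Let $A_n=n^{-1}\sum_{k=1}^n\chi(2^kx)$, which equals $1$ on $\{|x|\le2^{-n}\}$. Let $\beta\ne0$ be smooth, radial and supported in that ball. Put $a_\pm=-A_n/(2t)\pm\beta$. Because $\beta(1-A_n)=0$, we have
$$a_++ta_+^2=a_-+ta_-^2 .$$
So $a_+$ and $a_-$ give two distinct solutions with the same data.

It remains to check smallness. The number $s_c\ge2$ is an integer. For $i=1,2$ and $m\ge1$,
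$$|\nabla^m(A_n^i)|\lesssim n^{-1}|x|^{-m}\mathbf 1_{\{2^{-n}\le|x|\le1\}}.$$
Hence $\|\nabla^{s_c}(xA_n^i)\|\lesssim n^{-1/2}$. Also $\|xA_n^i\|\to0$ by dominated convergence. Choose $t$ small, then $n$ large, then $\beta$ small. This makes $\tau,\varphi,v_\pm,\nabla\eta_\pm$ arbitrarily small in $H^{s_c}$. Poincaré's inequality does the same for $\eta_\pm$.

**(c)** Regard $y=y(\eta)=\frac32\eta^2+O(\eta^3)$ and $v=v(\eta)=\eta+O(\eta^2)$ as functions of $\eta$. For $n\ge2$ put
$$k_n=-\frac1{3(n+1)},\qquad\eta^0=k_nx\chi,\qquad\varphi^{(n)}=-\big(y(\eta^0)\big)'-v(\eta^0)+3^{-n}x^n\chi .$$
Then $\varphi^{(n)}\to0$ in $C_c^\infty$. For large $n$, let $\eta$ be the solution given by Theorem 1, which is small in $C^1$. Equation (28) has the form $\eta\,(\rho^{-1}+O(|\eta'|))=-\varphi^{(n)}$, so $\eta(0)=0$. Near $0$,
$$\big(y(\eta)-y(\eta^0)\big)'+v(\eta)-v(\eta^0)=-3^{-n}x^n .$$

Suppose $\eta$ is smooth. By this identity, $\eta-\eta^0$ does not vanish to infinite order at $0$. So $\eta-\eta^0=z_mx^m+O(x^{m+1})$ for some $m\ge1$ and $z_m\ne0$. The left side then equals
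$$\Big(1+\tfrac32(m+1)\big(\eta'(0)+k_n\big)\Big)z_mx^m+O(x^{m+1}).$$
If $m=1$, the bracket is nonzero by smallness. If $m\ge2$, then $\eta'(0)=k_n$ and the bracket equals $(n-m)/(n+1)$. In no case does the left side vanish to order exactly $n$. This is a contradiction.

**(d)** Take $P=\epsilon\log\log(e+|x|^2)$. Then $\nabla P\in H^\infty$ for $d\le2$. Testing the momentum equation with $v$ gives
$$\|v\|^2+\int\rho v\cdot\nabla\big(\tfrac12|v|^2+\eta+P\big)=0 .$$
The integral vanishes, because a divergence-free $L^2$ field is orthogonal to every gradient in $L^2$. So $v=0$, and then $\eta+P$ is constant. This contradicts $\eta\in L^\infty$. ∎

## 8. Proof of Theorem 3

Constants may now depend on $P$. Put $\eta_*=-K^{-1}P$ and $\rho_*=1+\eta_*$. The operator $K^{-1}$ is convolution with a probability measure. Hence $\rho_*\ge1-\sup P>0$, and $\eta_*$ is bounded in every $H^k$, uniformly in $\sigma$. The linear estimates below use only these two properties.

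Write $\eta=\eta_*+\zeta$ and $U=(v,\zeta)$. Define
$$L_*U=\Big(\nabla\cdot(\rho_*v)-\gamma\partial_1\zeta,\ \ -\gamma\partial_1v+\rho_*^{-1}\big(v-\mu^2\nabla\cdot(\rho_*\mathbb Sv)\big)+\nabla K\zeta\Big).$$
With $c(U)=(v,\zeta,0)$, system (1) becomes
$$(L_*+\Pi B_{c(U)})U=G_*(U):=(\gamma\partial_1\eta_*,\,g_*)-(I-\Pi)B_{c(U)}U, \tag{29}$$
where
$$g_*=\rho^{-1}\Big(\rho_*^{-1}\zeta\,\big(v-\mu^2(\mathbb Sv)\nabla\rho_*\big)+\mu^2(\mathbb Sv)\nabla\zeta\Big).$$

**Lemma 8.** Let $c=(a,r,0)$. If $\epsilon=\gamma+\|c\|_{\mathcal C}$ is sufficiently small, then Proposition 6(ii) holds for $\tilde L=L_*+\Pi B_c$ in place of $L_c$.

*Proof.* Let $U\in\mathcal X$, $w\in\{\lambda^{d/2},\lambda^{s_c}\}$ and $q=1$. Put $N=\|U\|_{\mathcal X_w}$ and $N'=\|\tilde LU\|_{\mathcal Y_w}$. Let $j_0$ be a large integer and put $\kappa=\epsilon+2^{-j_0}$.

*High frequencies.* Fix $j>j_0$. Put $u=\Delta_jv$, $p=K\Delta_j\zeta$, $\varrho=\rho_*+r$ and $X=a-\gamma e_1$. Note that $|X|\le\epsilon$. We have
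$$X\cdot\nabla K^{-1}p+\varrho\nabla\cdot u=h_j+h_j',\qquad X\cdot\nabla u+\rho_*^{-1}u-\mu^2\mathcal Lu+\nabla p=f_j, \tag{30}$$
where
$$
\begin{aligned}
h_j'&=-[\Delta_j,\rho_*]\nabla\cdot v-\Delta_j(v\cdot\nabla\rho_*),\\
f_j'&=-[\Delta_j,\rho_*^{-1}]v+\mu^2\Delta_j\big((\mathbb Sv)\nabla\log\rho_*\big),\\
(h_j,f_j)&=\Delta_j\tilde LU-[\Delta_j,B_c]U+(0,f_j').
\end{aligned}
$$
Lemma 4, with the weights $M^2w$ and $\lambda w$, and (4) give
$$\sum_{j\ge1}w_j\big(M_j^2\|h_j'\|+2^j\|f_j'\|\big)\lesssim N .$$
Put $e_j=\|f_j\|+M_j\|h_j\|+\kappa M_j^2\|h_j'\|$. Using also (18), we get
$$\sum_{j>j_0}w_je_j\lesssim N'+\kappa N. \tag{31}$$

Let $z=\|f_j\|+M_j^2\|u\|$. The second equation of (30) gives
$$\|p\|\lesssim2^{-j}z+\epsilon\|u\|\lesssim\min(M_j^{-1},\kappa)\,z. \tag{32}$$
Test the two equations of (30) with $p$ and $\varrho u$, and add. The terms are as follows.

- The first transport term is $O(\epsilon\|p\|^2)$, by (14).
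- The second transport term is $O(\epsilon\|u\|^2)$, by integration by parts.
- The coupling terms sum to $-\langle p,u\cdot\nabla\varrho\rangle$.
- The viscous term is $\mu^2\int\varrho\,(|\nabla u|^2+3|\nabla\cdot u|^2)+O(2^{-j}M_j^2\|u\|^2)$.

For small $\kappa$ it follows that
$$M_j^2\|u\|^2\lesssim\|f_j\|\|u\|+\big(\|h_j\|+\|h_j'\|+\|u\|\big)\|p\|+\kappa\|p\|^2 .$$
Multiply by $M_j^2$ and use (32). This gives $z^2\lesssim ze_j+\kappa z^2$, so $z\lesssim e_j$.

Next, test the second equation of (30) with $\nabla p$. By (16) and the first equation,
$$\|\nabla p\|\lesssim z+\epsilon\big(\|h_j\|+\|h_j'\|+\epsilon\|\nabla p\|\big).$$
Hence $\|\Delta_jW_{\mathbf p}U\|\lesssim M_j^2\|u\|+\|\nabla p\|\lesssim e_j$. By (31), the blocks $j>j_0$ contribute at most $C(N'+\kappa N)$ to $N$, with $C$ independent of $j_0$.

*Low frequencies.* Write $L_*U=\tilde LU-\Pi B_cU=(h,f)$. By (17),
$$\|(1+|D|^{-1})h\|_{H^{-1/2}}+\|f\|_{H^{-1/2}}\lesssim N'+\epsilon N .$$
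Test the second equation with $\rho_*v$. The transport term is $O(\gamma\|v\|^2)$, and the viscous term is nonnegative. By Plancherel's theorem and the first equation,
$$\langle\nabla K\zeta,\rho_*v\rangle=-\operatorname{Re}\int K(\xi)\,\hat\zeta\,\bar{\hat h}\,d\xi,$$
because $i\gamma\xi_1K(\xi)|\hat\zeta|^2$ is purely imaginary. Both $v$ and $|D|(1+|D|)^{-1}K\zeta$ have $H^{1/2}$ norm $O(N)$. Therefore
$$\|v\|^2\lesssim N(N'+\epsilon N).$$
The two equations also give directly
$$\|\nabla K\zeta\|_{H^{-2}}+\gamma\big\||D|^{-1}\partial_1\zeta\big\|_{H^{-2}}\lesssim\|v\|+N'+\epsilon N .$$
These bounds control the blocks $j\le j_0$. Altogether,
$$N\le C(N'+\kappa N)+C_{j_0}\Big(\sqrt{N(N'+\epsilon N)}+N'+\epsilon N\Big).$$
Choose $j_0$ large and then $\epsilon$ small. This gives $N\lesssim N'$, which is (21) for $\tilde L$.

*Solvability.* For $\mu,\sigma>0$, apply the method of continuity along $(1+t\eta_*,\,tc)$, $t\in[0,1]$. This path starts at $L_0$, and the estimates are uniform along it. For the remaining $\mu,\sigma$, take the same weak limit as in Proposition 6, keeping $\rho_*$ fixed. ∎

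We now solve (29). Suppose that $\Lambda\|U\|_{\mathcal X}$ and $\Lambda\|U'\|_{\mathcal X}$ are at most a small number $\epsilon'$.

Multiplication by $\rho_*^{-1}$ or $\nabla\rho_*$ is bounded on both $E$ and $B^{s_c}_{2,1}$. By (8) and (5), multiplication by $\zeta$ has norm $O(\epsilon')$ on both spaces. Multiplication by $\zeta-\zeta'$ has norm $O(\Lambda\|U-U'\|_{\mathcal X^-})$ on $E$.

Expanding $\rho^{-1}=\rho_*^{-1}\sum_n(-\zeta/\rho_*)^n$, we can therefore estimate $g_*$ exactly as $g$ was estimated in Lemma 7. The terms involving $B$ are those of Lemma 7 with $F=0$. Thus
$$\|G_*(U)\|_{\mathcal Y}\lesssim\gamma+\epsilon'\|U\|_{\mathcal X},\qquad\|G_*(U)-G_*(U')\|_{\mathcal Y^-}\lesssim\epsilon'\|U-U'\|_{\mathcal X^-}.$$

On the ball $\|U\|_{\mathcal X}\le C_0\gamma$ we may take $\epsilon'=C_0\gamma\Lambda(\gamma)\lesssim C_0\gamma^{1/2}$. Choose $C_0$ large and then $\gamma_0$ small. By Lemma 8, the contraction argument of Section 6 applies to
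$$U\mapsto(L_*+\Pi B_{c(U)})^{-1}G_*(U)$$
and produces a solution of (29) in this ball. By (5), $\|\zeta\|_\infty\lesssim\gamma^{1/2}$, so $\inf\rho>0$ for small $\gamma_0$. ∎
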